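\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{A short proof of the slicing theorem for multi-infections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cochran, Friedl and Teichner proved that a multi-infection of a slice link is topologically slice, provided that the infection curves bound disks with $c$ double points in a slice disk complement and that the Milnor invariants of the infecting string link vanish up to length $2c$. We give a short proof, simplifying an argument of Manchester. It needs the invariants to vanish only up to length $c+1$.
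\end{abstract}
\maketitle

\section{Introduction}

A link in $S^3$ is (topologically) \emph{slice} if its components bound disjoint locally flat disks in $D^4$. It is \emph{freely slice} if the disks can be chosen so that their complement has free fundamental group.

Freedman showed that Whitehead doubles of boundary links are slice \cite{Fr85}. Freedman and Teichner extended this to a larger class of links, defined by the vanishing of certain Milnor invariants \cite{FT95}. Cochran, Friedl and Teichner then replaced Whitehead doubling by a much more general operation, the multi-infection of a slice link \cite{CFT09}. The purpose of this paper is to prove their theorem as directly as we can.

We first recall the operation. An \emph{$r$--multi--disk} $\E$ is an oriented disk containing ordered open subdisks $E_1,\dots,E_r$ with disjoint closures. An embedding $\varphi\colon\E\to S^3$ is \emph{proper} for a link $L$ if it is transverse to $L$ and meets $L$ only in the subdisks. We put $\eta_i=\varphi(\partial E_i)$. Thickening $\varphi(\E\sm\bigcup E_i)$ gives a handlebody $\HH\subset S^3\sm L$, which is a copy of the exterior of the trivial $r$--component string link. Let $J\subset D^2\times[0,1]$ be any $r$--component string link, with exterior $Y_J$ and closure $\hJ$. The zero framing of $J$ identifies $\partial Y_J$ with $\partial\HH$, and
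\[
(S^3\sm\Int\HH)\cup Y_J
\]
is again a $3$--sphere. Viewed in this sphere, $L$ is the \emph{multi--infection} $I(L,J,\E_\varphi)$.

\begin{theorem}\label{thm:main}
Let $D\subset D^4$ be a union of slice disks for a link $L$, and let $\varphi$ be a proper embedding of an $r$--multi--disk. Suppose that $\eta_1,\dots,\eta_r$ bound immersed disks $\delta_1,\dots,\delta_r\subset D^4\sm D$ in general position, with $c$ intersection and self--intersection points in all. Let $J$ be an $r$--component string link such that the $\bar\mu$--invariants of $\hJ$ of length at most $c+1$ vanish.

Then $I(L,J,\E_\varphi)$ is slice. It has slice disks whose complement has fundamental group isomorphic to $\pi_1(D^4\sm D)$.
\end{theorem}

This contains \cite[Theorem~1.5]{CFT09}, which assumes vanishing up to length $2c$. Indeed $c+1\le 2c$ if $c\ge1$, and for $c=0$ neither theorem puts a condition on $J$. It also contains the following consequence of \cite[Theorem~3.1]{FT95}, which the bound $2c$ does not reach.

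\begin{corollary}\label{cor:wh}
If the $\bar\mu$--invariants of an $m$--component link vanish up to length $m+1$, then its untwisted Whitehead double is freely slice.
\end{corollary}

The proof in \cite{CFT09} passes through an auxiliary homology sphere, Kirby diagrams from \cite{FT95}, and Dwyer's theorem. The simplest proof known to us is that of Manchester \cite{Ma23}, who obtains the bound $c+r$. He attaches the trace of $\hJ$ to the slice disk exterior, and removes the double points of the $\delta_i$ by tubing into spheres in the trace. We take both of these steps from him, and simplify the rest in three ways.
\begin{enumerate}
\item We leave the slice disks in place and change the $4$--manifold around them. The zero--surgery characterization of slice links, and the Mayer--Vietoris computations needed to verify it, then disappear.
\item Manchester separates $c+r$ auxiliary disks, and needs a further reduction when $r>c$. We allow $r$ of these disks to meet one another. This removes the case distinction and lowers the bound.
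\item We build the auxiliary disks directly from the lower central series. Both earlier proofs instead quote a theorem relating $\bar\mu$--invariants to the link homotopy of parallel copies (\cite[Corollary~9.4]{Co90}, \cite[Lemma~2.7]{FT95}).
\end{enumerate}

\begin{remark}
The device behind (2) and (3) is to make the group of a disk complement nilpotent by finger moves. It is a geometric form of Milnor's link groups \cite{Mi54}, and is used in this way in \cite[Lemma~3.2]{FT95} and \cite[Lemma~3.3]{CKP20}. We prove what we need in Section~\ref{sec:finger}. Our only deep inputs are two that both earlier proofs also use: the topological $4$--dimensional Poincar\'e conjecture and the $\pi_1$--null embedding theorem of Freedman and Quinn.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{A criterion for sliceness}

Immersed surfaces are locally flat and in general position. They have normal bundles \cite[Section~9.3]{FQ90}. A subset of $W$ is \emph{$\pi_1$--null} if every loop in it is null--homotopic in $W$. A form is \emph{hyperbolic} if it has a basis $a_1,b_1,\dots,a_k,b_k$ in which $a_i\cdot b_i=1$ and all other products are zero. We write $\lambda$ and $\mu$ for Wall's intersection and self--intersection numbers.

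\begin{theorem}[{\cite[Theorem~6.1]{FQ90}}]\label{thm:FQ}
Let $a_1,b_1,\dots,a_k,b_k$ be framed immersed spheres with $\pi_1$--null union in a compact oriented $4$--manifold $W$. Suppose that $\lambda(a_i,b_i)=1$, and that $\lambda$ and $\mu$ otherwise vanish on these spheres. Then $W$ is s--cobordant rel boundary to $W'\#k(S^2\times S^2)$ for some $W'$.
\end{theorem}

In the words of \cite{FQ90}, the spheres form an immersion of transverse pairs, and this is s--cobordant to an embedding. Each embedded pair is a punctured $S^2\times S^2$.

\begin{proposition}\label{prop:criterion}
Let $X$ be a compact simply connected $4$--manifold with $\partial X=S^3$ and hyperbolic intersection form. Let $I\subset\partial X$ be a link bounding a union $D\subset X$ of disjoint locally flat disks. Suppose that $H_2(X)$ is generated by immersed spheres whose union $Z$ is a $\pi_1$--null subset of $\Int X\sm D$. Then $I$ has slice disks in $D^4$ whose complement has fundamental group $\pi_1(X\sm D)$.
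\end{proposition}

\begin{proof}
Let $W$ be the exterior of a tubular neighborhood $\nu D$ that misses $Z$. Join the components of $Z$ by arcs without creating loops, and thicken the result to a connected $\pi_1$--null set $U\subset W$. Since $\pi_2(U)\to H_2(X)$ is onto, a hyperbolic basis of $H_2(X)$ is represented by immersed spheres $a_1,b_1,\dots,a_k,b_k$ in $U$. Add local kinks until the double points of each sphere have signed count zero. Each sphere has square zero, so its normal bundle is now trivial. As $U$ is $\pi_1$--null, $\lambda$ and $\mu$ are just the signed counts of points, and Theorem~\ref{thm:FQ} applies.

Put $X'=W'\cup\nu D$. Gluing $\nu D\times[0,1]$ to the s--cobordism shows that $X'\#k(S^2\times S^2)$ is homotopy equivalent to $X$. So $X'$ is simply connected with $H_2(X')=0$ and boundary $S^3$, and is therefore homeomorphic to $D^4$ \cite{Fr82}. It contains the disks $D$, and $\pi_1(X'\sm D)\cong\pi_1(W')\cong\pi_1(W)$.
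\end{proof}

\subsection{A $4$--manifold in which the multi--infection is slice}

Take a second ball $B^4$, and let $T$ be the result of attaching $2$--handles $D^2\times D^2$ to it along the zero--framed link $\hJ$. Let $C_i=\{0\}\times D^2$ be the cocore of the $i$th handle.

The boundary of $T$ consists of $Y_J$, the exterior of the closing strands of $\hJ$, and $r$ surgery solid tori. The second piece is a copy of $\HH$. The $i$th solid torus $D^2\times S^1$ meets the first two pieces in the annuli $\beta\times S^1$ and $\beta'\times S^1$, where $\beta,\beta'$ are complementary arcs of $\partial D^2$. It is thus merely a collar between these annuli. Absorbing the collars into $\HH$ gives
\[
\partial T=Y_J\cup\HH,
\]
with $\partial Y_J$ and $\partial\HH$ identified as in the introduction. The curve $\partial C_i$ becomes a push--off of $\eta_i$ into $\HH$, and we move $\delta_i$ slightly so that $\partial\delta_i=\partial C_i$. Now define
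\[
X=D^4\cup_{\HH}T.
\]
Then $\partial X=(S^3\sm\Int\HH)\cup Y_J$, so the disks $D\subset X$ are bounded by $I(L,J,\E_\varphi)$.

There are two kinds of immersed spheres in $X\sm D$. The first are
\[
A_i=\delta_i\cup C_i\qquad(i=1,\dots,r).
\]
Their union $A$ has exactly $c$ double points. For the second kind, let $z$ be an interior point of $C_i$. The fiber $D^2\times\{z\}$ of the $i$th handle is bounded by a \emph{parallel} $K(z)=S^1\times\{z\}$ of $\hJ_i$. Any immersed disk $\Delta(z)\subset B^4$ bounded by $K(z)$ gives a sphere
\[
S(z)=(D^2\times\{z\})\cup\Delta(z)\subset T.
\]
This sphere meets $A$ transversely in the single point $z$. We orient it so that the intersection is positive. Its homology class $s_i$ then depends only on $i$.

\begin{lemma}\label{lem:X}
The manifold $X$ is simply connected and has hyperbolic intersection form. The classes $[A_1],\dots,[A_r],s_1,\dots,s_r$ are a basis of $H_2(X)$.
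\end{lemma}

\begin{proof}
Since $D^4$ and $T$ are simply connected and $\HH$ is connected, $\pi_1(X)=1$. Also $\chi(X)=1+(1+r)-(1-r)=1+2r$, so $H_2(X)$ is free of rank $2r$. The boundaries of the $C_i$ and of parallel cocores have zero linking numbers in $\partial D^4$, so $A_i\cdot A_j=0$ for all $i,j$. The $2r$ classes therefore have intersection matrix
\[
\begin{pmatrix}0&\mathrm{Id}\\ \mathrm{Id}&\Lambda\end{pmatrix},
\]
where $\Lambda$ is the linking matrix of $\hJ$, with zero diagonal. This matrix is unimodular, so the classes are a basis. Replacing $s_j$ by $s_j-\sum_{i<j}\Lambda_{ij}[A_i]$ makes the basis hyperbolic.
\end{proof}

\subsection{End of the proof}\label{sec:end}

To apply Proposition~\ref{prop:criterion} we must get rid of the $c$ double points of $A$, whose loops may be essential in $X\sm D$. We will trade them for double points inside $B^4$. The hypothesis on $J$ enters only through the next lemma, which is proved in Section~\ref{sec:finger}.

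\begin{lemma}\label{lem:disks}
Suppose that the $\bar\mu$--invariants of $\hJ$ vanish up to length $n+1$. Divide finitely many distinct parallels $K(z)$ into $n+1$ families. Then they bound immersed disks $\Delta(z)\subset B^4$ such that disks from different families are disjoint.
\end{lemma}

Choose an interior point $z_i\in C_i$ for each $i$. At each double point $p$ of $A$, order the two sheets. If the second sheet belongs to $A_j$, choose an embedded arc $\alpha_p\subset A_j$ that leaves $p$ along this sheet and ends at an interior point $z_p$ of $C_j$. We take these arcs disjoint from each other and from the $z_i$, with no double points in their interiors. Apply Lemma~\ref{lem:disks} with $n=c$. The families are the $c$ singletons $\{K(z_p)\}$ and the one family $\{K(z_1),\dots,K(z_r)\}$. We obtain $c$ spheres $S(z_p)$ that are disjoint from each other and from
\[
S=S(z_1)\cup\dots\cup S(z_r).
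\]

Now perform Norman's trick \cite{No69} at each $p$. Take a thin normal disk bundle of $A_j$ over $\alpha_p$, with one end fiber in the first sheet at $p$ and the other in $S(z_p)$. Delete these two fibers and insert the tube of normal circles over $\alpha_p$. This removes the intersection points $p$ and $z_p$, and creates no new ones. It turns the $A_i$ into spheres $A_i'\subset X\sm D$. Each $[A_i']$ differs from $[A_i]$ by a combination of the $s_j$. By Lemma~\ref{lem:X}, the spheres making up
\[
Z=S\cup A_1'\cup\dots\cup A_r'
\]
therefore generate $H_2(X)$.

The $A_i'$ are pairwise disjoint, and $A_i'$ meets $S$ only at $z_i$. Each double point of $A_i'$ is a self--intersection of a single disk $\Delta(z_p)$. Hence the fundamental group of each component of $Z$ is generated by conjugates of loops that lie in $S$ or in one of the $\Delta(z_p)$. All these loops lie in $T$, which is simply connected and misses $D$. So $Z$ is $\pi_1$--null in $X\sm D$, and $I(L,J,\E_\varphi)$ is slice by Proposition~\ref{prop:criterion}.

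Finally, $\pi_1(\HH)$ is generated by conjugates of the $\eta_i$, which are trivial in $\pi_1(D^4\sm D)$. So $\pi_1(X\sm D)\cong\pi_1(D^4\sm D)$ by the Seifert--van Kampen theorem. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:disks}.

\subsection{Using finger moves to separate the disks}\label{sec:finger}

Write $G_1=G$ and $G_{q+1}=[G_q,G]$ for the lower central series of a group $G$. We use two classical facts.
\begin{enumerate}
\item[(a)] If the $\bar\mu$--invariants of a link vanish up to length $q$, then its longitudes lie in $G_q$, where $G$ is the group of the link exterior \cite{Mi57}.
\item[(b)] Let $x,y$ be meridians, with arbitrary base paths, of a collection of immersed disks in $B^4$. The finger move along the two base paths changes the group of the complement by adding the relation $[x,y]=1$ \cite{Ca86}. The only intersections it creates are between the disks to which $x$ and $y$ belong.
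\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:disks}]
We treat the families one at a time. Suppose that we have found disks for the first $k$ families, where $0\le k\le n$, and let $\Gamma$ be the fundamental group of their complement in $B^4$. Let $N_j\subset\Gamma$ be the normal subgroup generated by the meridians of the $j$th family. Since $B^4$ is simply connected, $\Gamma=N_1\cdots N_k$. Put
\[
R=[N_1,N_1]\cdots[N_k,N_k].
\]
A commutator $[\dots[[x_1,x_2],x_3],\dots,x_{k+1}]$ with entries in $N_1\cup\dots\cup N_k$ has two entries in the same $N_j$, and so lies in $[N_j,N_j]$. Therefore $\Gamma_{n+1}\subset\Gamma_{k+1}\subset R$. (This is Fitting's argument.)

A curve $S^1\times\{z\}$ of the next family can be slid out to a longitude on the boundary of the attaching region $S^1\times D^2$, avoiding the other parallels. The exterior of $\hJ$ misses the disks, so by (a) this curve lies in $\Gamma_{n+1}$, and hence in $R$. It is thus a finite product of commutators $[x,y]$, where $x$ and $y$ are meridians from one and the same family. Perform the corresponding finger moves, for all curves of the next family. By (b), different families remain disjoint, and these curves become null--homotopic in the complement of the first $k$ families. Null--homotopies in general position are the required disks.
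\end{proof}

\section{Examples}

\subsection{Whitehead doubles}

Let $L$ be the trivial $m$--component link with its standard disks $D$. Choose the $\eta_i$ so that the $L_i\cup\eta_i$ are Whitehead links in disjoint balls. As observed in \cite[Section~1]{CFT09}, for a suitable multi--disk $I(L,J,\E_\varphi)$ is the Whitehead double of $\hJ$, and the $\eta_i$ bound disjoint disks with one double point each. Thus $c=r=m$ and $\pi_1(D^4\sm D)$ is free. Every link is the closure of a string link, so Corollary~\ref{cor:wh} follows. For this example the bounds of \cite{CFT09} and \cite{Ma23} both equal $2m$.

\subsection{Disks with repeated double point loops}

The same proof gives more when several double points carry the same group element. Each double point $p$ determines $g_p\in\pi_1(D^4\sm D)$: travel from $\HH$ to $p$ along the first sheet and return along the second. Suppose that the $g_p$ take only $n$ nontrivial values. Then Theorem~\ref{thm:main} holds with $n+1$ in place of $c+1$.

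To see this, sort the curves $K(z_p)$ into $n+1$ families by the value of $g_p$, and put the $K(z_i)$ in the family of the trivial element. Construct $Z$ as in Section~\ref{sec:end}. Fix a lift $\widetilde T$ of $T$ to the universal cover of $X\sm D$. Lift $S$ into $\widetilde T$, and lift the sphere $A_i'$ so that $z_i$ goes to $\widetilde T$. Then $\Delta(z_p)$ goes to $g_p\widetilde T$. Disks that meet belong to the same family, so they go to the same translate of $\widetilde T$, and the lifts agree at every double point. Hence $Z$ lifts to the universal cover. It is therefore $\pi_1$--null, and Proposition~\ref{prop:criterion} applies as before.

\end{document}
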